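\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\R}{\mathbb R}
\newcommand{\dx}{\,\mathrm d}
\newcommand{\sym}{\mathrm{sym}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\allowdisplaybreaks

\title[The best constant in Moser's Harnack inequality]{Sharp asymptotics for the best constant in Moser's parabolic Harnack inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moser proved the parabolic Harnack inequality with the constant $C^{1/\lambda+\Lambda}$, where $\lambda$ and $\Lambda$ are the ellipticity bounds. For symmetric measurable coefficients, we determine the best constant up to a factor $C^K$, where $K=\sqrt{\Lambda/\lambda}$, uniformly in the time lag. It is the product of the Gaussian factor for the diffusivity $\lambda$, the ground state factor for the diffusivity $\Lambda$, and a power of the rescaled distance with exponent $(d-1)K+1$. For non-symmetric coefficients the power is replaced by a stretched exponential, whose rate we compute. The upper bounds come from averaging over anisotropic families of trajectories, and the lower bounds from explicit supersolutions.
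\end{abstract}

\maketitle

{\centering \textbf{Mathematics Subject Classification.} 35K10, 35B45, 35K08. \par}

\section{Moser's Harnack inequality and its best constant}

Let $0<\lambda\le\Lambda$ and let $A=A(t,x)\in\R^{d\times d}$ be measurable. We assume that, almost everywhere and for all $p\in\R^d$,
\begin{enumerate}
\item[(H1)] $\langle Ap,p\rangle\ge\lambda\abs p^2$,
\item[(H2)] $\abs{Ap}^2\le\Lambda\langle Ap,p\rangle$.
\end{enumerate}
For symmetric $A$ this says that the eigenvalues lie in $[\lambda,\Lambda]$. The equation under study is
\begin{equation}\label{eq:par}
\partial_tu=\nabla\cdot(A(t,x)\nabla u).
\end{equation}
A weak solution in a cylinder $(t_1,t_2)\times B$ is a distributional solution which belongs to $C([t_1,t_2];L^2(B))\cap L^2((t_1,t_2);H^1(B))$. On unbounded sets this is required locally. We use the representative which is continuous on $(t_1,t_2]\times B$.

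For $\delta\in(0,1)$ and $\tau,r>0$ put
\begin{gather*}
\tilde Q=(t_0-\delta\tau r^2,t_0+2\tau r^2)\times B_r(x_0),\\
Q_-=(t_0,t_0+\delta\tau r^2)\times B_{\delta r}(x_0),\qquad
Q_+=(t_0+(2-\delta)\tau r^2,t_0+2\tau r^2)\times B_{\delta r}(x_0).
\end{gather*}
By Moser's theorem \cite{Moser71}, in the form of \cite[Theorem 1.1]{NZ}, there is $C=C(d,\delta,\tau)$ such that for symmetric $A$ every nonnegative weak solution in $\tilde Q$ satisfies
\begin{equation}\label{eq:moser}
\sup_{Q_-}u\le C^{\mu}\inf_{Q_+}u,\qquad \mu=\frac1\lambda+\Lambda .
\end{equation}

Let $\mathcal H$ be the smallest number that can replace $C^\mu$ here for all $A$ satisfying (H1) and (H2). Let $\mathcal H_\sym$ be the corresponding number for symmetric $A$. We write $j^2$ for the first Dirichlet eigenvalue of $-\Delta$ in the unit ball, and
\[
K=\sqrt{\frac\Lambda\lambda},\qquad c_d=3(d-1)\Big(\frac{\pi^2}{16(d+1)}\Big)^{1/3}.
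\]

\begin{theorem}\label{thm:cyl}
Let $\delta\in(0,1)$, $\tau>0$, $0<\lambda\le\Lambda$, and set
\[
F=\frac{\delta^2}{2(1-\delta)\tau\lambda}+2j^2\tau\Lambda,\qquad
N=\Big(1-\frac\lambda\Lambda\Big)\frac{2\delta^2}{(1-\delta)\tau\sqrt{\lambda\Lambda}} .
\]
\begin{enumerate}[(a)]
\item There is $C=C(d,\delta)$ such that
\[
\Big|\log\mathcal H_\sym-F-\frac{(d-1)K+1}{2}\log(1+N)\Big|\le CK .
\]
\item If $d\ge2$, then for every $\epsilon>0$ there is $C_\epsilon=C(d,\delta,\epsilon)$ such that
\[
\big|\log\mathcal H-F-c_dKN^{1/3}\big|\le\epsilon KN^{1/3}+C_\epsilon K .
\]
\end{enumerate}
\end{theorem}

The constants do not depend on $\tau$, $\lambda$ or $\Lambda$. Thus, for a fixed ellipticity ratio, (a) gives $\mathcal H_\sym$ up to a bounded factor. Since $K\le\mu/2$ and $KN\le C/(\tau\lambda)$, the upper bound contains \eqref{eq:moser}.

The theorem follows from a two-point version. Given $x,y\in B_{\delta r}(x_0)$ and $T>0$, let $H$ be the smallest number such that
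\[
u(0,x)\le H\,u(T,y)
\]
for all $A$ satisfying (H1) and (H2) and all nonnegative weak solutions in $(-\delta T/2,T)\times B_r(x_0)$. Define $H_\sym$ in the same way with symmetric $A$.

\begin{theorem}\label{thm:point}
Statements (a) and (b) of Theorem \ref{thm:cyl} hold for $H_\sym$ and $H$, with
\begin{equation}\label{eq:FN}
F=\frac{\abs{x-y}^2}{4\lambda T}+\frac{j^2\Lambda T}{r^2},\qquad
N=\Big(1-\frac\lambda\Lambda\Big)\frac{\abs{x-y}^2}{\sqrt{\lambda\Lambda}\,T}.
\end{equation}
\end{theorem}

The parabolic Harnack inequality for measurable coefficients goes back to Moser \cite{Moser64}. He obtained \eqref{eq:moser} in \cite{Moser71} by means of a lemma of Bombieri and Giusti \cite{BG}. Niebel and Zacher \cite{NZ} derived the logarithmic estimate in this proof from parabolic trajectories, and Dietert, Mouhot, Niebel and Zacher \cite{DMNZ} extended the result to kinetic equations. In these works the linear growth of the exponent in $\mu$ is optimal, but the base $C$ is not identified.

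For the heat equation, the exact Gaussian factor is given by the inequality of Li and Yau \cite{LY}. For variable coefficients, the constant $1/4$ appears in the heat kernel estimates of Davies \cite{Davies}, Norris and Stroock \cite{NS} and Norris \cite{Norris}. Sikora \cite{Sikora} found a sharp polynomial prefactor in Gaussian upper bounds for time-independent operators. We are not aware of earlier results that identify the terms involving $N$ above. These terms are absent for constant coefficients.

Theorem \ref{thm:point} rests on three statements, which are proved in the following sections. Rescaling time and space, we assume from now on that
\[
\lambda=1/K,\qquad\Lambda=K,\qquad r=1,\qquad x_0=0 .
\]
The number $N$ is the one in \eqref{eq:FN}. The first statement covers long times.

\begin{lemma}\label{lem:long}
For every $c_0>0$ there is $C=C(d,\delta,c_0)$ such that $\log H\le j^2\Lambda T+CK$ whenever $T\ge c_0$.
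\end{lemma}

The other two give matching bounds for short times.

\begin{proposition}\label{prop:upper}
There is $c_0=c_0(d,\delta)>0$ such that the following holds for $T\le c_0$.
\begin{enumerate}[(a)]
\item $\log H_\sym\le\frac{\abs{x-y}^2}{4\lambda T}+\frac{(d-1)K+1}2\log(1+N)+CK$.
\item If $d\ge2$ and $\epsilon>0$, then $\log H\le\frac{\abs{x-y}^2}{4\lambda T}+(1+\epsilon)c_dKN^{1/3}+C_\epsilon K$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:lower}
Let $x,y\in\R^d$ and $T>0$.
\begin{enumerate}[(a)]
\item There are a symmetric $A$ satisfying (H1), (H2) and a positive weak solution $u$ in $\R\times\R^d$ with
\[
\log\frac{u(0,x)}{u(T,y)}\ge\frac{\abs{x-y}^2}{4\lambda T}+\frac{(d-1)K+1}2\log(1+N)-C(d)K .
\]
\item If $d\ge2$ and $\epsilon\in(0,1)$, there are $A$ satisfying (H1), (H2) and a positive weak solution $u$ in $\R\times\R^d$ with
\[
\log\frac{u(0,x)}{u(T,y)}\ge\frac{\abs{x-y}^2}{4\lambda T}+(1-\epsilon)c_dKN^{1/3}-C(d,\epsilon)K .
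\]
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm:point} and \ref{thm:cyl}]
If $T\le c_0$, then $j^2\Lambda T\le CK$, and Theorem \ref{thm:point} follows from the two propositions. If $T\ge c_0$, then $N\le C$ and $\abs{x-y}^2/(\lambda T)\le CK$, so the upper bound is Lemma \ref{lem:long}. For the lower bound take $A=\Lambda I$ and $u=e^{-j^2\Lambda t}\varphi$, where $\varphi>0$ is the first Dirichlet eigenfunction of $B_1$.

We turn to Theorem \ref{thm:cyl}. A point of $Q_-$ and a point of $Q_+$ have spatial distance less than $2\delta$ and time lag $T\in(2(1-\delta)\tau,2\tau)$. Moreover, $\tilde Q$ contains the cylinder required in Theorem \ref{thm:point}. This gives the upper bounds. If $\tau\le1$, then $2j^2\tau\Lambda\le CK$, and the lower bounds follow from Proposition \ref{prop:lower} by letting $\abs{x-y}\to2\delta$ and $T\to2(1-\delta)\tau$. If $\tau\ge1$, all terms except $2j^2\tau\Lambda$ are $O(K)$, and we use $e^{-j^2\Lambda t}\varphi$ again.
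\end{proof}

\section{Averaging over trajectories to prove the upper bound}\label{sec:upper}

We follow a weighted mean of $\log u$ in time, as in the method of Nash \cite{Nash,FS,NS}. The weight is carried by trajectories of the kind used in \cite{NZ}. The resulting cost is a kinetic energy plus a Fisher information, as in the Schr\"odinger bridge problem \cite{CGP}. The exponent $(d-1)K+1$ arises because the direction of travel is cheaper than the other $d-1$ directions. Moser's inequality is used only near the two endpoints.

Put
\[
D=\Lambda-\lambda,\qquad\kappa=\sqrt{1-K^{-2}},\qquad\text{so that}\quad D=K\kappa^2 .
\]
For $p\in\R^d$ and $W=(A-\lambda I)p$, assumptions (H1) and (H2) give
\begin{equation}\label{eq:W}
0\le W\cdot p\le D\abs p^2,\qquad\abs W^2\le\kappa^2\abs p^2+D\,W\cdot p .
\end{equation}
We split vectors as $z=z_1e_1+z'$ with $z'\perp e_1$. Given a speed $v\ge0$, let $\xi=Kv/2$ and write a positive function $u$ in the form
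\begin{equation}\label{eq:frame}
u(t,x)=\exp\big(-\xi x_1+\lambda\xi^2t+h(t,x-vte_1)\big).
\end{equation}
In the moving coordinates $z=x-vte_1$, equation \eqref{eq:par} becomes
\begin{equation}\label{eq:h}
\partial_th=\nabla\cdot(\lambda q+W)+\lambda\abs q^2+W\cdot p,
\end{equation}
where $q=\nabla h$, $p=q-\xi e_1=\nabla\log u$ and $W=(A-\lambda I)p$. Moreover,
\begin{equation}\label{eq:ratio}
\log\frac{u(0,0)}{u(T,vTe_1)}=\frac{v^2T}{4\lambda}+h(0,0)-h(T,0).
\end{equation}
When proving upper bounds we add a small constant to $u$. Then $u$ is bounded away from zero, and \eqref{eq:h} holds weakly by the usual chain rule.

\begin{lemma}\label{lem:chain}
Let $\varrho>0$ and $\kappa v\varrho\le1$. Suppose that $h$ comes from a weak solution through \eqref{eq:frame} on $(t_1-\varrho^2,t_2]\times U$, where $U$ contains the $8\varrho$-neighbourhood of the segment $[z^1,z^2]$. Then, with $C=C(d)$,
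\[
h(t_1,z^1)-h(t_2,z^2)\le CK\Big(1+\frac{\abs{z^1-z^2}^2}{t_2-t_1}+\frac{t_2-t_1}{\varrho^2}\Big).
\]
\end{lemma}

\begin{proof}
Divide the space-time segment into $\lceil\abs{z^1-z^2}^2/(t_2-t_1)+(t_2-t_1)/\varrho^2\rceil$ equal steps. Each step has duration $\tilde\varrho^2\le\varrho^2$ and spatial length at most $\tilde\varrho$. So it suffices to treat the case $(t_1,z^1)=0$, $t_2=\varrho^2$, $\abs{z^2}\le\varrho$.

Let $K\ge2$. We first symmetrise the matrix for the given solution, compare \cite[Lemma 2.1]{Guerra}. Put $e=\nabla u/\abs{\nabla u}$, with $e=e_1$ where $\nabla u=0$, and
\[
\tilde A=2\Lambda I-\frac{(2\Lambda e-Ae)\otimes(2\Lambda e-Ae)}{2\Lambda-\langle Ae,e\rangle}.
\]
Then $\tilde A\nabla u=A\nabla u$. The only eigenvalue of $\tilde A$ below $2\Lambda$ is
\[
\frac{2\Lambda\langle Ae,e\rangle-\abs{Ae}^2}{2\Lambda-\langle Ae,e\rangle}\ge\frac\lambda2 .
\]
Since $v\varrho\le2/\sqrt3$, we may apply \eqref{eq:moser} to $\tilde A$ with $r=6\varrho$, $\delta=1/2$ and $\tau=1/72$. This gives $u(0,0)\le C^Ku(\varrho^2,z^2+v\varrho^2e_1)$. At these two points $\abs{\xi x_1-\lambda\xi^2t}\le CK$, and the claim follows.

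Let $K\le2$ and $A_0=A-\lambda I$. The function $w=e^h$ solves
\[
\partial_tw=\nabla\cdot(A\nabla w-\xi wA_0e_1)-\xi\langle A_0\nabla w,e_1\rangle+\xi^2\langle A_0e_1,e_1\rangle w .
\]
By \eqref{eq:W} we have $\xi\abs{A_0}\le C/\varrho$ and $0\le\xi^2\langle A_0e_1,e_1\rangle\le C/\varrho^2$. After scaling to $\varrho=1$, the ellipticity constants and all lower order coefficients are therefore bounded by absolute constants. The Harnack inequality of Aronson and Serrin \cite{AS}, whose constant depends only on these bounds and the geometry, gives $w(0,0)\le Cw(\varrho^2,z^2)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:long}]
Take $v=0$, so that $h=\log u$, and put $t_*=c_0/4$. For $z\in B_1$, Lemma \ref{lem:chain} with $\varrho=c(\delta,c_0)(1-\abs z)$ gives
\[
h(0,x)\le h(t_*,z)+\frac{CK}{(1-\abs z)^2},\qquad h(T-t_*,z)\le h(T,y)+\frac{CK}{(1-\abs z)^2}.
\]
Normalise the eigenfunction by $\int\varphi^2=1$. As $\varphi\le C(1-\abs z)$, both error terms have integral at most $CK$ against $\varphi^2$. Finally, by (H2),
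\[
\frac{\mathrm d}{\mathrm dt}\int h\varphi^2\dx z\ge\int\Big(\frac{\abs{A\nabla h}^2}\Lambda\varphi^2-2\varphi A\nabla h\cdot\nabla\varphi\Big)\dx z\ge-\Lambda j^2 .
\]
We integrate this from $t_*$ to $T-t_*$ and combine the three estimates.
\end{proof}

We now fix the setting for Proposition \ref{prop:upper}. After a rigid motion, the two points are $0$ and $vTe_1$. Then $vT\le2$ and $N=\kappa^2v^2T\le4/T$. Put
\[
\theta=\frac{\min\{\delta,1-\delta\}}{8}\,\frac T{1+N},\qquad\ell(t)=\min\{t,T-t\}.
\]
We have $\kappa^2v^2\theta\le1$ and $v\theta\le(1-\delta)/4$. Hence $h$ is defined on $[-\theta,T]\times B_{3(1-\delta)/4}$. We require $8\sqrt{c_0}\le(1-\delta)/4$, so that Lemma \ref{lem:chain} can be used with $\varrho=\sqrt\theta$ for segments in $B_{(1-\delta)/2}$.

If $N\le1$, that lemma gives $h(0,0)-h(T,0)\le CK$, and both parts of the proposition follow from \eqref{eq:ratio}. We may thus assume $N\ge1$. Then $\theta$ is comparable to $T/N$, and $v^2\theta\ge c(\delta)>0$.

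Let $Z$ be a random vector with density $\psi^2$, where $\psi\in C^1_c(\R^d)$. Let $\sigma_1,\dots,\sigma_d$ be positive Lipschitz functions on $[\theta,T-\theta]$. In the moving frame we consider the trajectories
\[
X(t)=(\sigma_1(t)Z_1,\dots,\sigma_d(t)Z_d).
\]
Their density $\rho(t,\cdot)$ satisfies $\partial_t\rho+\nabla\cdot(\rho b)=0$ with $b_i=\dot\sigma_iz_i/\sigma_i$. On $\{\rho>0\}$ we put $\eta=\nabla\rho/\rho$.

\begin{lemma}\label{lem:cloud}
Suppose that $X(t)\in B_{(1-\delta)/2}$ for all $t$, and that $\mathbb E\abs{X(t)}^2\le C\theta$ for $t=\theta$ and $t=T-\theta$. Then
\[
h(0,0)-h(T,0)\le CK-\int_\theta^{T-\theta}\!\!\int\mathcal I\rho\dx z\dx t,\qquad
\mathcal I=\lambda\abs q^2+(b-\lambda\eta)\cdot q+W\cdot(p-\eta).
\]
\end{lemma}

\begin{proof}
Testing \eqref{eq:h} with $\rho$ gives $\frac{\mathrm d}{\mathrm dt}\int h\rho=\int\mathcal I\rho$. By Lemma \ref{lem:chain}, both $h(0,0)-h(\theta,z)$ and $h(T-\theta,z)-h(T,0)$ are at most $CK(1+\abs z^2/\theta)$. We integrate these two bounds against $\rho(\theta,\cdot)$ and $\rho(T-\theta,\cdot)$, respectively.
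\end{proof}

The next estimate is where the symmetry of $A$ enters. Its point is that $D\eta_1^2$ does not appear on the right-hand side.

\begin{lemma}\label{lem:pointwise}
If $A$ is symmetric, then
\[
-\mathcal I\le\frac K4\abs{b-\lambda\eta}^2+\frac D4\abs{\eta'}^2+\frac{D\abs{\eta_1}}{2v}\big(\abs{\eta'}^2+\abs b^2\big)+\frac{4D\eta_1^6}{v^4}.
\]
\end{lemma}

\begin{proof}
Let $V=ve_1+b$. Substituting $q=p+\xi e_1$, we find
\[
\mathcal I=\langle Ap,p\rangle+\langle V-A\eta,p\rangle+\frac K4\abs{V-\lambda\eta}^2-\frac K4\abs{b-\lambda\eta}^2 .
\]
The sum of the first two terms is at least $-\frac14(\langle A^{-1}V,V\rangle-2V\cdot\eta+\langle A\eta,\eta\rangle)$. Write $A=\lambda I+DP$ with $0\le P\le I$. Convexity of $a\mapsto1/a$ gives $A^{-1}\le KI-DP$. Therefore
\[
-\mathcal I\le\frac K4\abs{b-\lambda\eta}^2+\frac D4\Pi,\qquad\Pi=\langle P\eta,\eta\rangle-\langle PV,V\rangle .
\]
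For every $\vartheta\in(-1,1)$,
\[
(1-\vartheta^2)\Pi=\langle P(\eta-\vartheta V),\eta-\vartheta V\rangle-\langle P(V-\vartheta\eta),V-\vartheta\eta\rangle\le\abs{\eta-\vartheta V}^2 .
\]
If $\abs{\eta_1}\le v/2$, choose $\vartheta=\eta_1/v$. Then $\eta-\vartheta V=\eta'-\vartheta b$, and
\[
\Pi\le\frac{\abs{\eta'}^2+\abs\vartheta\abs b^2}{1-\abs\vartheta}\le\abs{\eta'}^2+2\abs\vartheta\big(\abs{\eta'}^2+\abs b^2\big).
\]
Otherwise choose $\vartheta=0$, which gives $\Pi\le\abs\eta^2\le\abs{\eta'}^2+16\eta_1^6/v^4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}(a)]
Let $Z_1,\dots,Z_d$ be independent, with common density $\Phi(\zeta)$ proportional to $(1-\zeta^2/(2m+3))_+^m$, where $m\ge8$ is an integer. Evaluating Beta integrals gives
\[
\mathbb EZ_i^2=1,\qquad \mathbb EZ_i^4\le3,\qquad
J:=\int\frac{\dot\Phi^2}{\Phi}=1+\frac3{(m-1)(2m+3)},\qquad\int\frac{\dot\Phi^6}{\Phi^5}\le C,
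\]
with $C$ independent of $m$. We choose the widths
\[
\sigma_1=\sqrt{2\ell/K}+(\theta\ell)^{1/4},\qquad\sigma_2=\dots=\sigma_d=\sqrt{2\ell}.
\]
Then $\abs{X(t)}\le C(d)\sqrt{mT}$. Take $m=\lfloor c_1/T\rfloor$ with $c_1=c_1(d,\delta)$ small, and require $c_0\le c_1/8$. The assumptions of Lemma \ref{lem:cloud} are now satisfied.

Since $\lambda+D=K$, the first two terms in Lemma \ref{lem:pointwise} have the $\rho$-mean
\[
\Big(\frac K4\dot\sigma_1^2+\frac J{4K\sigma_1^2}\Big)+\frac K4\sum_{i=2}^d\Big(\dot\sigma_i^2+\frac J{\sigma_i^2}\Big)+\frac12\sum_{i=1}^d\frac{\dot\sigma_i}{\sigma_i}.
\]
The last sum has time integral zero, because $\sigma_i(\theta)=\sig_i(T-\theta)$. As $\ell\ge\theta$, we have $K\dot\sigma_1^2\le1/(2\ell)+CK\theta^{1/4}\ell^{-5/4}$. Also $K\sigma_1^2\ge2\ell$. So the remaining terms are at most
\[
\big((d-1)K+1\big)\frac J{4\ell}+CK\theta^{1/4}\ell^{-5/4}.
\]
For the last two terms in Lemma \ref{lem:pointwise} we use $\sigma_1\ge(\theta\ell)^{1/4}$, $\abs{\dot\sigma_i}\le C\ell^{-1/2}$ and $1/v\le C\theta^{1/2}$. By H\"older's inequality and the moment bounds, their $\rho$-mean is at most
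\[
CD\Big(\frac{\theta^{1/2}}{(\theta\ell)^{1/4}\ell}+\frac{\theta^2}{(\theta\ell)^{3/2}}\Big)\le CK\theta^{1/4}\ell^{-5/4}.
\]
The function $\theta^{1/4}\ell^{-5/4}$ has integral at most $8$ over $(\theta,T-\theta)$. Hence
\[
h(0,0)-h(T,0)\le\frac{(d-1)K+1}2\,J\log\frac T{2\theta}+CK .
\]
Finally, $\log(T/2\theta)\le\log(1+N)+C$ and $(J-1)\log(T/2\theta)\le CT^2\log(C/T)\le C$. We conclude by \eqref{eq:ratio}.
\end{proof}

\section{Constructing coefficients that attain the bound}\label{sec:lower}

We again take the points to be $0$ and $vTe_1$. If $N=0$, Proposition \ref{prop:lower} holds with $A=\lambda I$ and $h=0$ in \eqref{eq:frame}. So let $N>0$. The first lemma reduces the task to finding a supersolution on $(0,T)$.

\begin{lemma}\label{lem:extend}
Let $A$ satisfy (H1), (H2) on $(0,T)\times\R^d$. Let $h$ be smooth on $[0,T]\times\R^d$ and such that \eqref{eq:frame} defines a supersolution $\bar u$ of \eqref{eq:par}. Suppose that $h_0=h(0,\cdot)$ has bounded gradient and that
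\begin{equation}\label{eq:h0}
\abs{\partial_1h_0}\le\frac\xi2,\qquad\lambda\big|\Delta h_0+\abs{\nabla h_0}^2\big|\le\omega:=\frac{D\xi^2}8 .
\end{equation}
Then $A$ can be extended to $\R\times\R^d$ by symmetric matrices satisfying (H1), (H2) in such a way that there is a positive weak solution $u$ in $\R\times\R^d$ with $u(0,\cdot)=\bar u(0,\cdot)$ and $u(T,\cdot)\le\bar u(T,\cdot)$.
\end{lemma}

\begin{proof}
For $t\le0$ define $u$ by \eqref{eq:frame}, with $\omega t+h_0$ in place of $h$. By \eqref{eq:h0} we have $\partial_tu-\lambda\Delta u=fu$ with $0\le f\le2\omega$, and $-\partial_1u\ge\xi u/2$. Set
\[
a(t,x)=-\frac1{\partial_1u(t,x)}\int_0^\infty(fu)(t,x+se_1)\dx s .
\]
Then $\partial_1(a\partial_1u)=fu$ and $0\le a\le8\omega/\xi^2=D$. Thus $u$ solves \eqref{eq:par} for $t<0$ with $A=\lambda I+a\,e_1\otimes e_1$.

For $t>T$ let $A=\lambda I$. For $t>0$ let $u$ be the integral of $\bar u(0,\cdot)$ against the fundamental solution. The datum grows at most exponentially, so the integral converges by Aronson's Gaussian bounds \cite{Aronson}. It is the increasing limit of the solutions with zero boundary values on large balls. The comparison principle therefore gives $u\le\bar u$ for $0<t\le T$. Since $u$ is continuous at $t=0$ with values in $L^2_{\mathrm{loc}}$, it is a weak solution across this time.
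\end{proof}

Gaussians would be the natural building blocks for $h$, but their logarithmic gradients are unbounded. We use heat flows with heavy tails instead.

\begin{lemma}\label{lem:heat}
For $k\ge1$ let $\phi_k$ be the bounded solution of $\partial_t\phi=\Delta\phi$ in $\R^k$ with $\phi_k(0,z)=(1+\abs z^2)^{-k}$. Then, with $C=C(k)$,
\[
\phi_k(t,0)\le C(1+t)^{-k/2},\qquad\abs{\nabla^2\log\phi_k}\le C,\qquad\abs{\nabla\log\phi_k}\le C(1+t)^{-2/5}.
\]
\end{lemma}

\begin{proof}
The datum is bounded and integrable, which gives the first bound. The inequality $\abs{\nabla\phi_k}+\abs{\nabla^2\phi_k}\le C\phi_k$ holds at $t=0$ and is preserved by the heat flow. This gives the second bound, and the third for $t\le1$.

Let $t\ge1$ and let $G_t$ be the heat kernel. We have $\phi_k(0,z-w)\le2^k(1+\abs w^2)^k\phi_k(0,z)$. Integrating only over $\abs w\le1$ in the convolution shows that $\phi_k(t,z)\ge ct^{-k/2}\phi_k(0,z)$. Since $\abs{\nabla G_t(w)}=\abs wG_t(w)/(2t)$, splitting the convolution at $\abs w=t^{3/5}$ yields
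\[
\frac{\abs{\nabla\phi_k}}{\phi_k}\le\frac12t^{-2/5}+Ct^{k/2}\int_{\abs w>t^{3/5}}\abs w(1+\abs w^2)^kG_t(w)\dx w .
\]
The last integral decays faster than any power of $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}(a)]
The statement is invariant under parabolic scaling. We may thus assume $\kappa^2v^2=M$, where $M=M(d)$ is a large number to be fixed. Then
\[
T=N/M,\qquad v\ge\sqrt M,\qquad D\xi^2=K^3M/4 .
\]
Until $M$ is fixed, $C$ depends only on $d$. Put
\[
\alpha=\log\phi_{d-1}(t,z'),\qquad\beta=\log\phi_{d-1}(T-t,z'),\qquad\gamma=\log\phi_1(t/K^5,z_1/K^2),
\]
with $\alpha=\beta=0$ if $d=1$. Let
\[
\chi(t)=(1+t)^{-2/5}+(1+T-t)^{-2/5}\le2,\qquad E(t)=D\chi(t)^3 .
\]
By Lemma \ref{lem:heat}, $\abs{\nabla\alpha}+\abs{\nabla\beta}+\abs{\partial_1\gamma}\le C\chi$. Also $\int_0^TE\le CK$. We define
\[
h=\gamma+\frac{K+1}2\alpha-\frac{K-1}2\beta+2\int_0^tE,\qquad W'=\frac D2\nabla(\alpha+\beta).
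\]
The functions $\alpha$, $\beta$, $\gamma$ satisfy
\[
\partial_t\alpha=\Delta\alpha+\abs{\nabla\alpha}^2,\qquad\partial_t\beta=-\Delta\beta-\abs{\nabla\beta}^2,\qquad\partial_t\gamma=\lambda(\Delta\gamma+\abs{\nabla\gamma}^2).
\]
Using $\lambda=1/K$ and $D=(K^2-1)/K$, we see that the terms $\nabla\alpha\cdot\nabla\beta$ in $\lambda\abs{\nabla h}^2+\abs{W'}^2/D$ cancel, and that
\begin{equation}\label{eq:ident}
\partial_th=\lambda\Delta h+\lambda\abs{\nabla h}^2+\nabla\cdot W'+\frac{\abs{W'}^2}D+2E .
\end{equation}

We complete $W'$ to the vector field $W=W_1e_1+W'$ by
\[
W_1=-\frac1\xi\Big(\frac{\abs{W'}^2}D-W'\cdot\nabla h+E\Big).
\]
This function does not depend on $z_1$, so $\nabla\cdot W=\nabla\cdot W'$. For $p=\nabla h-\xi e_1$ we get
\[
W\cdot p=\frac{\abs{W'}^2}D+E+W_1\partial_1\gamma .
\]
From $\abs{W'}\le CD\chi$ and $\abs{\nabla h}\le CK\chi$ we obtain $\abs{W_1}\le CD\chi^2/v$. If $M$ is large, then $\abs{W_1\partial_1\gamma}+W_1^2/D\le E/2$, and hence
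\begin{equation}\label{eq:Wp}
\frac{\abs W^2}D<W\cdot p\le\frac{\abs{W'}^2}D+2E .
\end{equation}
Let
\[
A=\lambda I+\frac{W\otimes W}{W\cdot p},
\]
evaluated at $z=x-vte_1$. This matrix is symmetric and $(A-\lambda I)p=W$. By the first inequality in \eqref{eq:Wp}, its eigenvalues lie in $[\lambda,\Lambda]$. By the second inequality and \eqref{eq:ident}, $h$ satisfies \eqref{eq:h} with $\ge$ in place of equality. So \eqref{eq:frame} defines a supersolution.

Lemma \ref{lem:heat} gives $\abs{\partial_1h_0}\le C$ and $\abs{\nabla h_0}+\abs{\nabla^2h_0}\le CK$. Thus \eqref{eq:h0} holds for large $M$, which we now fix. Finally,
\begin{align*}
h(0,0)-h(T,0)&=-\gamma(T,0)-K\alpha(T,0)-2\int_0^TE\\
&\ge\frac12\log\Big(1+\frac T{K^5}\Big)+\frac{(d-1)K}2\log(1+T)-CK\\
&\ge\frac{(d-1)K+1}2\log(1+N)-CK .
\end{align*}
Lemma \ref{lem:extend} and \eqref{eq:ratio} finish the proof.
\end{proof}

\section{Non-symmetric coefficients}

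Let $n=d-1\ge1$. By \eqref{eq:W}, a non-symmetric matrix can produce a flux $W$ of size $\kappa\xi$ with $W\cdot p=0$. As a result, the Fisher information of $\rho$ is replaced by its total variation in the transversal directions. We will see that the best choice of $\rho$ is uniform on a ball whose radius follows a radial Kepler orbit.

Define this radius $\sigma_*$ on $[0,T]$ by the cycloid
\[
t=\frac T{2\pi}(s-\sin s),\qquad\sigma_*=\frac S2(1-\cos s),\qquad0\le s\le2\pi,
\]
where
\[
S^3=\frac{4(n+2)}{\pi^2}\lambda\kappa\xi T^2=\frac{2(n+2)}{\pi^2}N^{1/2}T^{3/2}.
\]
Direct computation gives $\int_0^T\dot\sigma_*^2\dx t=\pi^2S^2/T$ and $\int_0^T\sigma_*^{-1}\dx t=2T/S$. Consequently,
\begin{equation}\label{eq:action}
\frac{nK}{4(n+2)}\int_0^T\dot\sigma_*^2\dx t=\frac13c_dKN^{1/3},\qquad
n\kappa\xi\int_0^T\frac{\mathrm dt}{\sigma_*}=\frac23c_dKN^{1/3}.
\end{equation}
Moreover, $\sigma_*$ is comparable to $(N/T)^{1/6}\ell^{2/3}$ and solves
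\begin{equation}\label{eq:kepler}
\ddot\sigma=-\frac{2(n+2)\lambda\kappa\xi}{\sigma^2}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:upper}(b)]
We use the setting of Lemma \ref{lem:cloud}, with $N\ge1$. Let $0<\epsilon\le1/8$. Put $\vartheta=-\eta_1/\xi$ where $\abs{\eta_1}\le\epsilon v$, and $\vartheta=0$ elsewhere. Then $\abs\vartheta\le2\epsilon/K$ and $\xi\abs\vartheta\le\abs\eta$. The vector $\zeta=\eta-\vartheta p$ equals $\eta'-\vartheta q$ in the first case and $\eta$ in the second. In both cases,
\[
\abs\zeta\le\abs\eta+\abs\vartheta\abs q,\qquad
\kappa\xi\abs\zeta\le\kappa\xi\abs{\eta'}+\frac K{2\epsilon}\abs\eta^2+\abs\eta\abs q .
\]
By \eqref{eq:W} we have $\abs W\le\kappa\abs p+(D\,W\cdot p)^{1/2}$. Hence
\begin{align*}
W\cdot(p-\eta)=(1-\vartheta)W\cdot p-W\cdot\zeta
&\ge-\kappa(\xi+\abs q)\abs\zeta-\frac D2\abs\zeta^2\\
&\ge-\kappa\xi\abs{\eta'}-2\abs\eta\abs q-3\epsilon\lambda\abs q^2-\frac K\epsilon\abs\eta^2 .
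\end{align*}
We insert this into $\mathcal I$, use $3\abs\eta\abs q\le\epsilon\lambda\abs q^2+9K\abs\eta^2/(4\epsilon)$, and minimise over $q$. The result is
\begin{equation}\label{eq:nonsym}
-\mathcal I\le\frac{K\abs b^2}{4(1-4\epsilon)}+\kappa\xi\abs{\eta'}+\frac{4K}\epsilon\abs\eta^2 .
\end{equation}

The uniform distribution on the unit ball of $\R^n$ has second moment $n/(n+2)$, and its density has total variation $n$. Smoothing it and multiplying by a narrow profile in $z_1$, we find $\psi\in C_c^\infty(B_2)$ such that
\[
\int\psi^2=1,\qquad\int\abs z^2\psi^2\le\frac{(1+\epsilon)n}{n+2},\qquad\int\abs{\nabla_{z'}(\psi^2)}\le(1+\epsilon)n .
\]
Take $\sigma_1=\dots=\sigma_d=\sigma_*$. This function is comparable to $\theta^{-1/6}\ell^{2/3}$, and $S\le CT^{1/3}$ because $N\le4/T$. So Lemma \ref{lem:cloud} applies if $c_0(d,\delta)$ is small, and $\int_\theta^{T-\theta}\sigma_*^{-2}\dx t\le C$. From \eqref{eq:nonsym} and \eqref{eq:action} we obtain
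\[
h(0,0)-h(T,0)\le\frac{1+\epsilon}{1-4\epsilon}\,c_dKN^{1/3}+C_\epsilon K .
\]
The claim follows from \eqref{eq:ratio} after renaming $\epsilon$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}(b)]
We may assume that $N\ge1$ is large in terms of $d$ and $\epsilon$, since otherwise $A=\lambda I$ and $h=0$ suffice. To avoid the endpoints of the cycloid, we stretch it. For $L>1$ let
\[
\sigma(t)=L^{2/3}\sigma_*\Big(\frac T2+\frac{t-T/2}L\Big),\qquad Y=\frac{3n\kappa\xi}2\int_0^T\frac{\mathrm dt}\sigma .
\]
Then $\sigma$ is positive on $[0,T]$, solves \eqref{eq:kepler}, and $\sigma(0)=\sigma(T)$. By \eqref{eq:action}, the ratio $Y/(c_dKN^{1/3})$ depends only on $L$ and tends to $1$ as $L\downarrow1$. Fix $L=L(\epsilon)$ such that this ratio is at least $1-\epsilon$.

Let $g(s)=(3s-s^3)/2$ for $0\le s\le1$ and $g(s)=1$ for $s\ge1$. Define
\[
k(t,z')=\kappa\,g\Big(\frac{\abs{z'}}{\sigma(t)}\Big)\frac{z'}{\abs{z'}},\qquad A=\lambda I+k\otimes e_1-e_1\otimes k .
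\]
Then $\langle Ap,p\rangle=\lambda\abs p^2$ and $\abs{Ap}^2\le(\lambda^2+\kappa^2)\abs p^2=\abs p^2$. So (H1) and (H2) hold. With $s=\abs{z'}/\sigma$, the quantity $(\sigma/\kappa)\nabla\cdot k$ equals $(3n-(n+2)s^2)/2$ for $s\le1$, and $(n-1)/s$ for $s\ge1$. In both ranges,
\begin{equation}\label{eq:divk}
\nabla\cdot k\ge\frac\kappa{2\sigma}\big(3n-(n+2)s^2\big)_+ .
\end{equation}
A function $e^{-\xi x_1+\lambda\xi^2t}w(t,x')$ is a supersolution of \eqref{eq:par} if and only if
\begin{equation}\label{eq:w}
\partial_tw\ge\lambda\Delta w-\xi(\nabla\cdot k)w .
\end{equation}
Consider
\[
w_1(t,z')=\Big(\frac{\sigma(0)}{\sigma(t)}\Big)^{n/2}\exp\Big(-\frac{\dot\sigma(t)\abs{z'}^2}{4\lambda\sigma(t)}-\frac{3n\kappa\xi}2\int_0^t\frac1\sigma\Big).
\]
By \eqref{eq:kepler},
\[
\frac{\partial_tw_1-\lambda\Delta w_1}{w_1}=-\frac{\ddot\sigma\abs{z'}^2}{4\lambda\sigma}-\frac{3n\kappa\xi}{2\sigma}=-\frac{\kappa\xi}{2\sigma}\big(3n-(n+2)s^2\big).
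\]
In view of \eqref{eq:divk}, both $w_1$ and the positive constants satisfy \eqref{eq:w}. We take $h=\log(w_1+e^{-Y})$. Then $h(0,0)-h(T,0)\ge Y-\log2$.

It remains to check the assumptions of Lemma \ref{lem:extend}. We have $e^{h_0}=e^{-a\abs{z'}^2}+e^{-Y}$, where $a=C_\epsilon K/T$ is positive. Thus $\nabla h_0$ is bounded and $\partial_1h_0=0$. Since $se^{-s}/(e^{-s}+e^{-Y})\le Y+1$ for $s\ge0$,
\[
\lambda\big|\Delta h_0+\abs{\nabla h_0}^2\big|=\lambda e^{-h_0}\abs{\Delta e^{h_0}}\le C\lambda a(Y+1)\le\frac{C_\epsilon KN^{1/3}}T .
\]
For large $N$ this is smaller than $\omega=K^3N/(32T)$. Lemma \ref{lem:extend} and \eqref{eq:ratio} complete the proof.
\end{proof}

\section{Further comments}

Letting $r\to\infty$ in Theorem \ref{thm:point} gives a counterpart of the Li--Yau inequality for symmetric measurable coefficients. Every nonnegative solution in $(-T/4,T)\times\R^d$ satisfies
\[
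u(0,x)\le C(d)^K(1+N)^{\frac{(d-1)K+1}2}\exp\Big(\frac{\abs{x-y}^2}{4\lambda T}\Big)u(T,y).
\]
By Proposition \ref{prop:lower}, this is sharp up to the value of $C(d)$, even for solutions that exist for all times.

The same arguments give the sharp form of Aronson's lower bound for the fundamental solution $\Gamma_A$.

\begin{corollary}
Let $\lambda<\Lambda$. Up to constants depending only on $d,\lambda,\Lambda$, the infimum of $\Gamma_A(T,y;0,x)$ over all symmetric $A$ satisfying (H1), (H2) is
\[
T^{-d/2}\Big(1+\frac{\abs{x-y}^2}T\Big)^{-\frac{(d-1)(K-1)}2}\exp\Big(-\frac{\abs{x-y}^2}{4\lambda T}\Big).
\]
\end{corollary}

\begin{proof}
Normalise $\lambda\Lambda=1$ and put $t_1=T/(2+N)$. Replacing $T$ by $T-t_1$ changes $\abs{x-y}^2/T$ by a bounded amount. Let $u=\Gamma_A(\cdot,\cdot\,;0,x)$. Aronson's bounds \cite{Aronson} give
\[
u(t_1,x)\ge ct_1^{-d/2},\qquad u(t_1,z)\le Ct_1^{-d/2}e^{-c\abs{z-x}^2/t_1}.
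\]
The proof of Proposition \ref{prop:upper}(a) uses the solution only from a time $\theta$ before the first point. For $\delta=1/2$ and the time interval $(t_1,T)$ we have $\theta<t_1$. So we may apply it to $u$ in a large ball, and this gives the lower bound.

For the converse we may assume $x\ne y$. Take $A$ and the supersolution $\bar u$ of Section \ref{sec:lower} on the interval $(t_1,T)$. They satisfy $\abs{\nabla\log\bar u}\le Cv\le Ct_1^{-1/2}$. Hence $u\le Ct_1^{-d/2}\,\bar u/\bar u(t_1,x)$ at time $t_1$, and by comparison also at time $T$.
\end{proof}

In \cite{NZ} the upper ellipticity constant is a bound $M$ on the Frobenius norm of $A$. This gives (H2) with $\Lambda=M$ for symmetric matrices, and with $\Lambda=M^2/\lambda$ in general. The order of the second value cannot be lowered. Indeed, thin layers of $\lambda I\pm k(e_1\otimes e_2-e_2\otimes e_1)$ normal to $e_2$ homogenise to a diagonal matrix with first entry $\lambda+k^2/\lambda$, by the formula for layered media \cite{JKO}. The limiting solution $e^{-(\lambda+k^2/\lambda)t}\cos x_1$ then forces the logarithm of the Harnack constant to be at least $2\tau k^2/\lambda$. Taking $\lambda=1/k$ shows that the exponent $(1/\lambda+M)^2$ stated in \cite{NZ} for non-symmetric matrices should be replaced by $1/\lambda+M^2/\lambda$.

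We have not determined the remainder $O(K)$ in Theorem \ref{thm:cyl}, nor its dependence on $\delta$. It has the order of the exponent in the elliptic Harnack inequality of \cite{BG}. When $\tau\sqrt{\lambda\Lambda}$ is of order one, all terms in the theorem are $O(K)$, and the upper bound is no better than \eqref{eq:moser}. In the non-symmetric case, the terms of lower order than $KN^{1/3}$ also remain open.

\end{document}
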